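\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bM}{\mathbf M}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erdos}{Erd\H{o}s}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Exact Tur\'an numbers in exponential dimension]{Exact Tur\'an numbers for matroids\\ in singly exponential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Luo, Nelson and Nomoto showed that, for sufficiently large $n$, the maximum size of a subset of $\bF_2^n$ with no linear copy of a given $N\subseteq\bF_2^d$ is determined exactly by a sparse extremal problem. Their proof uses higher-order regularity and gives no explicit bound on $n$. We prove that $n\ge C^d$ suffices, where $C$ depends only on the critical number of $N$, and that exponential growth in $d$ is necessary. We also extend the exact formula to every finite field. The main tool is a counting inequality proved by the polynomial method. Over $\bF_2$ it also gives stability with a power-saving error term, and replaces the tower-type bounds in the geometric \erdos-Stone theorem and the vector space Ramsey theorem for points by singly and doubly exponential ones respectively.
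\end{abstract}

\maketitle

\section{Introduction}

We study the largest subsets of $\bF_q^n$ that avoid a fixed linear configuration, and ask how large $n$ must be before these sets take their eventual form. Our terminology follows [\ref{llnn}], where $q=2$.

A \emph{matroid} of \emph{dimension} $n$ over $\bF_q$ is a set $M\subseteq\bF_q^n\setminus\{0\}$ that is closed under multiplication by nonzero scalars. It is \emph{binary} if $q=2$. Its size $|M|$ counts vectors, so is $q-1$ times its number of projective points. A \emph{homomorphism} from $N\subseteq\bF_q^d$ to $M$ is a linear map $\varphi\colon\bF_q^d\to\bF_q^n$ with $\varphi(N)\subseteq M$. If there is an injective one, then $M$ has an \emph{$N$-restriction}, and otherwise $M$ is \emph{$N$-free}. For a set $\cN$ of matroids, $\ex_q(\cN,n)$ is the largest size of an $n$-dimensional matroid that is $N$-free for all $N\in\cN$, and the matroids attaining it are \emph{extremal}. The \emph{critical number} $\chi(M)$ is the least codimension of a subspace missing $M$.

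Given a matroid $M_0$ of dimension $n-k$, form $M_0^{n,k}$ by placing $M_0$ in a subspace $W\subseteq\bF_q^n$ of codimension $k$ and adding every vector outside $W$. If $M_0$ is empty, the result is the \emph{Bose-Burton geometry} $\BB(n-1,q,k)$. The \emph{projective geometry} $\PG(k,q)$ is $\bF_q^{k+1}\setminus\{0\}$.

Let $k=\min_{N\in\cN}\chi(N)-1$. The \emph{decomposition family} $\cD(\cN)$ consists of the matroids $N\cap F$, each regarded as a matroid in its own span, where $N\in\cN$ and $F$ has codimension $k$ in the ambient space of $N$. (Only the minimal members are kept in [\ref{llnn}], which does not affect the class of $\cD(\cN)$-free matroids.) The main theorem of Liu, Luo, Nelson and Nomoto is as follows.

\begin{theorem}[{[\ref{llnn}]}]\label{old}
Let $q=2$, let $\cN$ be a finite set of matroids, and let $k=\min_{N\in\cN}\chi(N)-1$. If $n$ is sufficiently large, then
\begin{equation}\label{formula}
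\ex_q(\cN,n)=q^n-q^{n-k}+\ex_q(\cD(\cN),n-k),
\end{equation}
and the extremal matroids are, up to isomorphism, exactly the $M_0^{n,k}$ with $M_0$ extremal for $\cD(\cN)$.
\end{theorem}

The case $k=0$ is trivial. For $k\ge1$, the proof uses a higher-order regularity lemma and Luo's counting lemma [\ref{luo}], and supplies no explicit threshold. Even for the weaker asymptotic statement, which is the \erdos-Stone theorem of Geelen and Nelson [\ref{gn}], the best bound we know of over $\bF_2$ is the tower of height $k+1$ obtained there. Our main result gives a singly exponential threshold for the exact statement, and also removes the restriction on the field.

\begin{theorem}\label{main}
Let $\cN$ be a nonempty set of matroids over $\bF_q$, each of dimension at most $d$, with $k=\min_{N\in\cN}\chi(N)-1\ge1$. Then both conclusions of Theorem~\ref{old} hold for all $n\ge n_0$, where $n_0$ depends only on $q,k,d$. If $q=2$, one can take
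\[n_0=2^{2^{k+4}(d-k)}.\]
\end{theorem}

No subexponential threshold is possible.

\begin{theorem}\label{lower}
For all $d>k\ge1$ there is a binary matroid $N$ of dimension $d$ and critical number $k+1$ such that \eqref{formula} fails for $\cN=\{N\}$ whenever $d\le n\le 2^{d-k-2}/d$.
\end{theorem}

So, for each fixed $k\ge1$, the best threshold in Theorem~\ref{old} is $2^{\Theta(d)}$. We do not determine the base of the exponential. It is natural to expect $2^{(1+o(1))d}$, and this remains open. For $q>2$ our threshold comes from the density Hales-Jewett theorem and is far larger.

The stability theorem of [\ref{llnn}] says that an $N$-free binary matroid of nearly extremal size is within $o(2^n)$ of a Bose-Burton geometry. We obtain a power saving, throughout the largest possible range of densities.

\begin{theorem}\label{stability}
Let $N$ be a binary matroid of dimension $d$ with $\chi(N)=k+1\ge2$, let $\alpha=2^{-2^{k+4}(d-k)}$, and let $0<\eps\le1$. If $M$ is an $N$-free binary matroid of dimension $n\ge k$ with
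\[|M|\ge\left(1-(\tfrac{11}{8}-\eps)2^{-k}\right)2^n,\]
then some subspace $W$ of codimension $k$ has $|M\cap W|\le \eps^{-2}2^{k+14}\,2^{(1-\alpha)n}$.
\end{theorem}

This bounds the edit distance to $B=\bF_2^n\setminus W$, since $|M\Delta B|=|B|-|M|+2|M\cap W|$. The constant $\frac{11}{8}$, which comes from a theorem of Govaerts and Storme [\ref{gs}], cannot be increased if $N$ has a $\PG(k,2)$-restriction.

In place of regularity we use the following inequality. Write $t(N,M)$ for the probability that a uniformly random linear map between the ambient spaces is a homomorphism from $N$ to $M$. Throughout the paper,
\[A_c=2^{2^{c+3}-1}.\]

\begin{theorem}[Polynomial counting lemma]\label{counting}
For all $d\ge c\ge1$ and every binary matroid $M$,
\[t(\BB(d-1,2,c),M)\ge t(\PG(c-1,2),M)^{A_c^{d-c}}.\]
\end{theorem}

We record two further consequences. The first reduces the tower of height $c$ in [\ref{gn}] to a single exponential in $d$, for each fixed $c\ge 2$.

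\begin{corollary}\label{es}
Let $d\ge c\ge1$, $\eps>0$ and $n>d+A_c^{d-c}\log_2(4/\eps)$. Every $n$-dimensional binary matroid with at least $(1-2^{1-c}+\eps)2^n$ elements has a $\BB(d-1,2,c)$-restriction.
\end{corollary}

For the second, let $R_2(\ell;r)$ be the least $n$ such that every $r$-colouring of $\bF_2^n\setminus\{0\}$ has an $\ell$-dimensional subspace whose nonzero vectors all have the same colour. Taylor [\ref{taylor}] bounded this by a tower of height $2r(\ell-1)$, and Frederickson and Yepremyan [\ref{fy}] lowered the height to about $(r-1)(\ell-1)$. Bishnoi and Kucheriya [\ref{bk}] recently gave a bound in terms of hypergraph Ramsey numbers. Our method shows that two exponentials are enough.

\begin{theorem}\label{ramsey}
$R_2(\ell;r)\le 2^{2^{r\ell+3}}$ for all $\ell,r\ge2$.
\end{theorem}

\section{Polynomials and Counting}

We first show that dense subsets of $(\bF_2^m)^c$ contain a $c$-dimensional version of a `skew corner'. For $c=2$ this is due, with better constants, to Pohoata and Zakharov [\ref{pz}], who used the Croot-Lev-Pach lemma. The new step is Lemma~\ref{step}. Its conclusion, like its hypothesis, is the existence of a low-degree polynomial, so it can be iterated.

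A \emph{polynomial} is a function $\bF_2^m\to\bF_2$, written in multilinear form. The polynomials of degree at most $D$ form a space of dimension $\binom{m}{\le D}=\sum_{i\le D}\binom mi$. Let $H$ be the binary entropy function. For $0<\rho\le\frac12$ we have the standard estimates $H(\rho)\le\rho\log_2(4/\rho)$,
\[\binom{m}{\le\rho m}\le2^{H(\rho)m}\quad\text{and}\quad\binom{m}{\le(1-\rho)m/2}\le2^m\exp(-\rho^2m/2).\]

\begin{lemma}[Croot, Lev, Pach {[\ref{clp}]}]\label{rank}
If $P$ is a polynomial of degree at most $D$, then the matrix $(P(y+z))_{y,z\in\bF_2^m}$ has rank at most $2\binom{m}{\le D/2}$ over $\bF_2$.
\end{lemma}

Indeed, every monomial of $P(y+z)$ has degree at most $D/2$ in $y$ or in $z$.

\begin{lemma}\label{step}
Let $0<\rho,\rho'\le\frac12$ satisfy $H(\rho')\le\rho^2/4$, and let $B\subseteq\bF_2^m$ have density at least $2^{1-\rho^2m/4}$. For each $y\in B$, let $Q_y$ be a polynomial of degree at most $\rho'm$ with $Q_y(0)=1$. Then there is a polynomial $Q$ of degree at most $\rho m$, with $Q(0)=1$, that vanishes outside
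\[Z=\{u: \text{there is $y\in B$ with $y+u\in B$ and $Q_y(u)=1$}\}.\]
\end{lemma}

\begin{proof}
Suppose not. Note that $0\in Z$, and let $r=\lfloor\rho m\rfloor$. Every polynomial of degree at most $r$ that vanishes outside $Z$ also vanishes at $0$. On such polynomials' ambient space, namely all polynomials of degree at most $r$, evaluation at $0$ is therefore the sum of the evaluations at the points of some set $T$ disjoint from $Z$. Let $P$ be the indicator function of $T\cup\{0\}$. Then $P(0)=1$, the function $P$ vanishes on $Z\setminus\{0\}$, and
\[\sum_uP(u)R(u)=0\quad\text{whenever }\deg R\le r.\]
If $\prod_{i\in I}u_i$ is a monomial of largest degree in $P$, then this sum equals $1$ for $R=\prod_{i\notin I}u_i$. Hence $\deg P\le m-r-1<(1-\rho)m$.

Consider the $B\times B$ matrix with $(y,z)$ entry $P(y+z)Q_y(y+z)$. Its diagonal entries are $1$. If $y\ne z$ and $Q_y(y+z)=1$, then $y+z\in Z\setminus\{0\}$, so $P(y+z)=0$. Thus it is the identity matrix.

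Each row of the matrix $(Q_y(y+z))$ is a polynomial in $z$ of degree at most $\rho'm$, so that matrix has rank at most $\binom{m}{\le\rho'm}$. Rank is submultiplicative under entrywise products, so Lemma~\ref{rank} gives
\[|B|\le2\binom{m}{\le(1-\rho)m/2}\binom{m}{\le\rho'm}<2^{m+1-\rho^2m/2+\rho^2m/4}.\]
This contradicts the density of $B$.
\end{proof}

Let $L_c=2^{2^{c+3}-2c-10}$.

\begin{theorem}[Skew corners]\label{skew}
Let $S\subseteq(\bF_2^m)^c$ have density at least $\sigma>0$, where $m\ge L_c\log_2(2c/\sigma)$. Then there exist $(x_1,\dots,x_c)\in S$ and $u\ne0$ such that, for each $1\le i\le c$, the tuple $(x_1,\dots,x_{i-1},x_i+u)$ is an initial segment of a member of $S$.
\end{theorem}

\begin{proof}
For $i\ge1$ let $a_i=2^{i+2}-i-6$ and $\rho_i=2^{-a_i}$. Then $\rho_1=\frac12$ and $4/\rho_c^2=L_c$. Since $a_{i+1}=2a_i+i+5$, we have
\[H(\rho_{i+1})\le(a_{i+1}+2)\rho_{i+1}\le2^{i+3}\,2^{-2a_i-i-5}=\rho_i^2/4.\]
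Put $\beta=\sigma/c$. The hypothesis on $m$ gives $\beta\ge2^{1-\rho_i^2m/4}$ for all $i\le c$.

Let $S_c=S$. For $i=c,\dots,1$, let $S_{i-1}$ be the set of $z\in(\bF_2^m)^{i-1}$ for which $B_z=\{y:(z,y)\in S_i\}$ has density at least $\beta$. The density of $S_{i-1}$ is at least that of $S_i$ minus $\beta$. So $S_1$ has density at least $\beta$, and $S_0$ contains the empty tuple. Every member of $S_i$ is an initial segment of a member of $S$.

We claim that for each $0\le i\le c$ and $z\in S_i$ there is a polynomial $Q_z$ of degree at most $\rho_{i+1}m$ with $Q_z(0)=1$ and the following property: if $Q_z(u)=1$, then $z$ extends to some $x\in S$ with
\[(x_1,\dots,x_{j-1},x_j+u)\in S_j\quad\text{for all }i<j\le c.\]
For $i=c$, take $Q_z=1$. If the claim holds for $i$ and $z\in S_{i-1}$, let $Q_z$ be given by Lemma~\ref{step} for the set $B_z$ and the polynomials $Q_{(z,y)}$, with $\rho=\rho_i$ and $\rho'=\rho_{i+1}$. If $Q_z(u)=1$, then there is $y$ with $(z,y),(z,y+u)\in S_i$ and $Q_{(z,y)}(u)=1$, and the extension of $(z,y)$ given by induction is as required. This proves the claim.

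The polynomial $Q$ of the empty tuple has degree at most $m/2<m$, so $\sum_uQ(u)=0$. Since $Q(0)=1$, some $u\neq0$ has $Q(u)=1$.
\end{proof}

We turn this into a counting statement by an averaging argument in the style of Varnavides [\ref{varn}]. Let $V=\bF_2^n$, and let $\bM=(M_e)$ be a family of arbitrary subsets of $V$ indexed by the nonzero $e\in\bF_2^c$. Say that $x\in V^c$ \emph{fits} $\bM$ if $\sum_ie_ix_i\in M_e$ for all $e\ne0$, and let $t(\bM)$ be the density of such $x$. For $u\in V$, let $\bM^u$ be the family of sets $M_e\cap(M_e+u)$.

\begin{lemma}[Doubling lemma]\label{double}
$\bE_{u\in V}\,t(\bM^u)\ge t(\bM)^{A_c}$.
\end{lemma}

\begin{proof}
We may assume that $t(\bM)>0$. Let $h$ be the least positive integer with $t(\bM)\ge2^{-h}$. Put $\sigma=2^{-h-1}$ and $m=L_c(h+c+1)$, so that $m\ge L_c\log_2(2c/\sigma)$. Choose $z\in V^c$ and a linear map $\psi\colon\bF_2^m\to V$ uniformly and independently. For $w\in(\bF_2^m)^c$ let $x(w)=(z_i+\psi(w_i))_{i\le c}$, and let $S$ be the set of $w$ for which $x(w)$ fits $\bM$. The expected density of $S$ is $t(\bM)\ge2\sigma$, so $S$ has density at least $\sigma$ with probability at least $\sigma$.

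In that event, let $w\in S$ and $v\ne0$ be given by Theorem~\ref{skew}, and put $x=x(w)$ and $u=\psi(v)$. Then $x$ fits $\bM$. Given $e\ne0$, let $i$ be the position of its last nonzero coordinate. Some tuple beginning $(x_1,\dots,x_{i-1},x_i+u)$ fits $\bM$, so $u+\sum_je_jx_j\in M_e$. Therefore $x$ fits $\bM^u$.

For each fixed $w$ and $v\ne0$, the pair $(x(w),\psi(v))$ is uniform on $V^{c+1}$. A union bound over $(w,v)$ gives $\sigma\le2^{(c+1)m}\,\bE_u\,t(\bM^u)$. Since
\[h+1+(c+1)m\le\big(2+(c+1)(c+2)\big)L_ch\le2^{2c+1}L_ch\le A_ch,\]
we get $\bE_u\,t(\bM^u)\ge2^{-A_ch}\ge(t(\bM)/2)^{A_c}$.

Finally, replace $V$ and every $M_e$ by their $p$th Cartesian powers. This raises both $t(\bM)$ and $\bE_u\,t(\bM^u)$ to the power $p$. Taking $p$th roots and letting $p\to\infty$ removes the factor $2$.
\end{proof}

The iteration that follows is the one used for affine subspaces in [\ref{bq}] and [\ref{fy}].

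\begin{proof}[Proof of Theorem~\ref{counting}]
Write $M(u_1,\dots,u_s)$ for the set of $x$ such that $x+\spn(u_1,\dots,u_s)\subseteq M$, and let $\tau_s=t(\BB(c+s-1,2,c),M)$. As $\BB(c+s-1,2,c)=(\bF_2^c\setminus\{0\})\times\bF_2^s$, we have
\[\tau_s=\bE_{u_1,\dots,u_s}\,t\big(\PG(c-1,2),M(u_1,\dots,u_s)\big).\]
Apply Lemma~\ref{double} with every $M_e$ equal to $M(u_1,\dots,u_s)$, and then Jensen's inequality. This gives $\tau_{s+1}\ge\tau_s^{A_c}$, and the theorem follows by induction.
\end{proof}

The later sections need only the next lemma. For $q>2$ it uses the multidimensional density Hales-Jewett theorem [\ref{fk},\ref{polymath}], which is the following statement. Given a finite alphabet $\Sigma$, an integer $s\ge0$ and $\delta>0$, let $n$ be sufficiently large and let $G\subseteq\Sigma^n$ have density at least $\delta$. Then there are disjoint nonempty sets $I_1,\dots,I_s$ of coordinates and a word $w$ such that $G$ contains every word that is constant on each $I_j$ and agrees with $w$ elsewhere.

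\begin{lemma}\label{few}
Let $d\ge c\ge1$ and let $M$ be an $n$-dimensional, $\BB(d-1,q,c)$-free matroid. Then $t(\PG(c-1,q),M)\to0$ as $n\to\infty$, uniformly in $M$. If $q=2$, then
\[t(\PG(c-1,2),M)\le2^{-(n-d)/A_c^{d-c}}.\]
\end{lemma}

\begin{proof}
A random linear map $\bF_2^d\to\bF_2^n$ fails to be injective with probability at most $2^{d-n}$. So if $q=2$, then $t(\BB(d-1,2,c),M)\le2^{d-n}$, and Theorem~\ref{counting} applies.

For general $q$, view a linear map $\bF_q^c\to\bF_q^n$ as a word of length $n$ whose letters are linear functionals on $\bF_q^c$. Suppose that the homomorphisms from $\PG(c-1,q)$ to $M$ have density at least $\delta$, and that $n$ is large. Take $I_1,\dots,I_s$ as above with $s=d-c$, and let $u_j$ be the indicator vector of $I_j$. There is then a linear map $\varphi$ such that $e\mapsto\varphi(e)+\sum_j\lambda_j(e)u_j$ is a homomorphism for all functionals $\lambda_1,\dots,\lambda_s$. Hence $\varphi(e)+\sum_ja_ju_j\in M$ for all $e\ne0$ and $a\in\bF_q^s$. This expression is an injective linear function of $(e,a)$, because $0\notin M$ and the $u_j$ are independent. So $M$ has a $\BB(d-1,q,c)$-restriction, a contradiction.
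\end{proof}

\begin{proof}[Proof of Corollary~\ref{es}]
Let $M$ be the matroid, and let $\xi\le2^{1-c}-\eps$ be the density of its complement. Choose $x_1,\dots,x_c$ at random in turn. Given the earlier choices, $x_{i+1}+\spn(x_1,\dots,x_i)\subseteq M$ with probability at least $1-2^i\xi$. Hence
\[t(\PG(c-1,2),M)\ge\prod_{i=0}^{c-1}(1-2^i\xi)\ge\eps\prod_{j\ge1}(1-2^{-j})\ge\eps/4.\]
Now apply Lemma~\ref{few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramsey}]
Let $n=2^{2^{r\ell+3}}$, and extend the colouring to $0$ arbitrarily. Say that $(x_1,\dots,x_c)$ has \emph{type} $(j_1,\dots,j_c)$ if, for each $i$, all of $x_i+\spn(x_{i+1},\dots,x_c)$ has colour $j_i$. Let $h_1=1$ and $h_{c+1}=A_ch_c+1$, so that $h_c\le\prod_{i<c}2A_i\le2^{2^{c+3}}$. We claim that for each $c$, the $c$-tuples of some one type have density at least $r^{-h_c}$.

This is clear for $c=1$. Given such a type $(j_1,\dots,j_c)$, let $M_e$ be the class of colour $j_i$, where $i$ is the position of the first nonzero coordinate of $e$. The tuples of this type are those that fit $\bM$. If $x$ fits $\bM^u$ and $u$ has colour $j$, then $(x,u)$ has type $(j_1,\dots,j_c,j)$. The claim for $c+1$ follows from Lemma~\ref{double} by choosing the most popular $j$.

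Take $c=r(\ell-1)+1$, so $r\le c\le r\ell-1$. Then $n\ge2^{2^{c+4}}>c+h_c\log_2r$, so $r^{-h_c}>2^{c-n}$ and some linearly independent $c$-tuple has a type. Some colour occurs $\ell$ times in that type, and the corresponding $x_i$ span the required subspace.
\end{proof}

\section{Stability}

Let $\gamma_2=\frac{11}8$, and let $\gamma_q=1+(q-1)q^{-3/2}$ for $q>2$. In all cases,
\begin{equation}\label{gamma}
1+q^{-2}+q^{-3}\le\gamma_q\le2-q^{-1}.
\end{equation}
We need two known results. The first is a lower bound on the size of a nontrivial blocking set, stated in terms of its complement. It is due to Govaerts and Storme [\ref{gs}] for $q=2$ and to Beutelspacher [\ref{beu}] for $q>2$. The second is the linearity test of Blum, Luby and Rubinfeld [\ref{blr}].

\begin{theorem}\label{blocking}
Let $k\ge1$ and $n\ge k+3$. If $M\subseteq\bF_q^n$ is a $\PG(k,q)$-free matroid with $|\bF_q^n\setminus M|<\gamma_qq^{n-k}$, then $\chi(M)\le k$.
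\end{theorem}

\begin{theorem}\label{test}
Let $\pi$ be a map between finite abelian groups such that $\Pr_{x,y}[\pi(x+y)\ne\pi(x)+\pi(y)]\le\delta<\frac16$. Then there is a group homomorphism $\pi'$ with $\Pr_x[\pi(x)\ne\pi'(x)]\le2\delta$.
\end{theorem}

We deduce a version of Theorem~\ref{blocking} that tolerates a few copies of $\PG(k,q)$, with polynomial loss. We apply that theorem in small random subspaces, and use the linearity test to assemble the outcomes.

\begin{lemma}\label{robust}
Let $n\ge k\ge1$, $0<\eps\le1$ and $\theta>0$. Let $M\subseteq\bF_q^n$ be a matroid with
\[|M|\ge\big(1-(\gamma_q-\eps)q^{-k}\big)q^n\quad\text{and}\quad t(\PG(k,q),M)\le\theta^{k+2}.\]
Then some subspace $W$ of codimension $k$ has $|M\cap W|\le\eps^{-2}q^{k+13}\theta\, q^n$.
\end{lemma}

\begin{proof}
We may assume that $\eps^{-2}q^{k+13}\theta<1$. Let $m$ be the integer with $q^{m+2}\le1/\theta<q^{m+3}$. Then $m\ge k+3$ and $\eps q^{m-k}\ge2$. Let $\eta=9\eps^{-2}q^{k+4}\theta$, so that
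\[40\eta\le\eps^{-2}q^{k+13}\theta<1.\]
Write $V=\bF_q^n$ and $X=V\setminus M$. Call a linear map $\psi$ into $V$ \emph{good} if its domain has exactly one subspace of codimension $k$ that is mapped into $X$, and denote that subspace by $K(\psi)$.

We first show that for $m\le j\le m+2$, a uniformly random linear map $\psi\colon\bF_q^j\to V$ is good with probability at least $1-\eta$. The matroid $\psi^{-1}(M)$ has a $\PG(k,q)$-restriction with probability at most $q^{j(k+1)}\theta^{k+2}\le\theta$. The images of two nonproportional nonzero vectors are independent and uniform. So $|\psi^{-1}(X)|$ has mean at most
\[1+(\gamma_q-\eps)q^{j-k}\le(\gamma_q-\eps/2)q^{j-k}\]
and variance at most $(q-1)q^j|X|/|V|\le2q^{j+1-k}$. By Chebyshev's inequality, $|\psi^{-1}(X)|\ge\gamma_qq^{j-k}$ with probability at most $8\eps^{-2}q^{k+1-j}\le8\eps^{-2}q^{k+4}\theta$. If neither event occurs, then $\psi^{-1}(X)$ contains a subspace of codimension $k$ by Theorem~\ref{blocking}. It contains only one, by \eqref{gamma}, since the union of two has size at least $(2-q^{-1})q^{j-k}$. This proves the assertion.

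Next, suppose that $\psi'$ is good, and that its restriction $\psi$ to a subspace $L$ of dimension greater than $k$ is also good. Then
\begin{equation}\label{restrict}
K(\psi')\cap L=K(\psi).
\end{equation}
Indeed, the left side is mapped into $X$ and has codimension at most $k$ in $L$, and a smaller codimension would contradict the uniqueness of $K(\psi)$.

Now let $L=\bF_q^m$. For a linear map $\psi\colon L\to V$ and $x,y\in V$, define maps on $L\oplus\bF_q$ and $L\oplus\bF_q^2$ by
\[\psi_x(v,a)=\psi(v)+ax,\qquad\psi_{x,y}(v,a,b)=\psi(v)+ax+by.\]
If $\psi,x,y$ are uniform and independent, then each of $\psi$, $\psi_x$, $\psi_y$, $\psi_{x+y}$, $\psi_{x,y}$ is uniform. We can therefore fix $\psi$ so that all five are good for at least a $1-5\eta$ proportion of pairs $(x,y)$. In particular $\psi$ is good.

Define $\pi\colon V\to L/K(\psi)\cong\bF_q^k$ as follows. If $\psi_x$ is good, then \eqref{restrict} and a dimension count show that $\{v:(v,1)\in K(\psi_x)\}$ is a coset of $K(\psi)$, and we let $\pi(x)$ be this coset. Otherwise let $\pi(x)=0$. This map has three properties.
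\begin{itemize}
\item[(i)] If $x\in M$ and $\psi_x$ is good, then $\pi(x)\ne0$, because $\psi_x(0,1)\notin X$.
\item[(ii)] For $\lambda\ne0$ we have $\pi(\lambda x)=\lambda\pi(x)$, because $\psi_{\lambda x}(v,a)=\psi_x(v,\lambda a)$.
\item[(iii)] If all five maps are good, then $\pi(x+y)=\pi(x)+\pi(y)$.
\end{itemize}
To see (iii), take $v\in\pi(x)$ and $w\in\pi(y)$. By \eqref{restrict}, the space $K(\psi_{x,y})$ contains $(v,1,0)$ and $(w,0,1)$, and hence $(v+w,1,1)$. Applying \eqref{restrict} to the subspace $\{a=b\}$ gives $v+w\in\pi(x+y)$.

By (iii) and Theorem~\ref{test}, there is an additive map $\pi'$ that differs from $\pi$ on at most a $10\eta<\frac14$ proportion of $V$. By (ii), for each $\lambda\ne0$ the additive map $x\mapsto\pi'(\lambda x)-\lambda\pi'(x)$ vanishes on more than half of $V$, and so everywhere. Thus $\pi'$ is $\bF_q$-linear, and its kernel contains a subspace $W$ of codimension $k$. If $x\in M\cap W$, then by (i) either $\psi_x$ is not good or $\pi(x)\ne\pi'(x)$. Hence $|M\cap W|\le15\eta\, q^n$, which suffices.
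\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Let $A=A_{k+1}$ and $s=d-k-1$. Since $\BB(d-1,2,k+1)$ has an $N$-restriction, it is not a restriction of $M$. By Lemma~\ref{few}, we can apply Lemma~\ref{robust} with $\theta=2^{-(n-d)/((k+2)A^s)}$. As $d\le(k+2)A^s\le(2A)^{s+1}=1/\alpha$, we have $\theta\le2^{1-\alpha n}$, and the bound follows.
\end{proof}

Over $\bF_q$ the same proof gives $|M\cap W|=o(q^n)$, with $\gamma_q$ in place of $\frac{11}8$.

The extremal example for Theorem~\ref{blocking} shows that $\frac{11}8$ is best possible. Let $C\subseteq\bF_2^4$ consist of a basis and its sum, and let $M'=C^{k+3,k-1}$. Every $(k+1)$-dimensional subspace of $\bF_2^{k+3}$ meets $\bF_2^4$ in dimension at least $2$, and $C$ is $\PG(1,2)$-free, so $M'$ is $\PG(k,2)$-free. Every $3$-dimensional subspace meets $M'$, because the five elements of $C$ sum to zero and so cannot all lie outside a hyperplane of $\bF_2^4$. The preimage $M$ of $M'$ under a linear surjection $\bF_2^n\to\bF_2^{k+3}$ is therefore $\PG(k,2)$-free, has density $1-\frac{11}82^{-k}$, and satisfies $|M\cap W|\ge2^{-k-3}|W|$ for every $W$ of codimension $k$.

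\section{Decomposition Families}

We now describe all $\cN$-free matroids of nearly extremal size. The final averaging step follows the proof of Theorem~\ref{old} in [\ref{llnn}].

\begin{theorem}\label{maintech}
Let $\cN,q,d,k$ be as in Theorem~\ref{main}. There is $n_0=n_0(q,k,d)$, equal to $2^{2^{k+4}(d-k)}$ if $q=2$, such that the following holds for $n\ge n_0$. A matroid $M\subseteq\bF_q^n$ with
\[|M|\ge(1-q^{-k}-q^{-d-1})q^n\]
is $\cN$-free if and only if $M\cap W$ is $\cD(\cN)$-free for some subspace $W$ of codimension $k$.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is an injective homomorphism from some $N\in\cN$ to $M$, and let $W$ have codimension $k$. Then $\varphi^{-1}(W)$ contains a subspace $F$ of codimension $k$, and $\varphi(N\cap F)\subseteq M\cap W$. So $M\cap W$ is not $\cD(\cN)$-free. This proves the `if' direction.

For the converse, note that $d\ge k+1$, and let $\theta=q^{-(d+k+21)}$. By Lemma~\ref{few} we can choose $n_0\ge d$ so that every $\BB(d-1,q,k+1)$-free matroid $M$ of dimension at least $n_0$ has $t(\PG(k,q),M)\le\theta^{k+2}$. If $q=2$, write $A=A_{k+1}$ and $s=d-k-1$. It is then enough for $n_0$ to be at least
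\begin{align*}
d+(k+2)(d+k+21)A^s&\le(k+3)(2k+22+s)A^s\\
&\le(k+3)(2k+22)(2A)^s\\
&\le(2A)^{s+1}=2^{2^{k+4}(d-k)}.
\end{align*}

Let $M$ be $\cN$-free. Some member of $\cN$ has critical number $k+1$, and so is a restriction of $\BB(d-1,q,k+1)$. Hence $t(\PG(k,q),M)\le\theta^{k+2}$. By \eqref{gamma},
\[q^{-k}+q^{-d-1}\le(1+q^{-2})q^{-k}\le(\gamma_q-q^{-3})q^{-k}.\]
So Lemma~\ref{robust}, with $\eps=q^{-3}$, gives a subspace $W$ of codimension $k$ with $|M\cap W|\le q^{n-d-2}$. The set $Y=\bF_q^n\setminus(M\cup W)$ satisfies
\[|Y|=q^n-|M|-|W|+|M\cap W|\le q^{n-d-1}+q^{n-d-2}<q^{n-d}.\]

Suppose that $M\cap W$ is not $\cD(\cN)$-free. Then some $N\in\cN$ has ambient space $E\oplus F$, where $\dim E=k$ and $M\cap W$ contains a copy of $N\cap F$. As $\dim F\le d-k\le\dim W$, there is an injective linear map $\iota\colon F\to W$ with $\iota(N\cap F)\subseteq M$. Fix an isomorphism $\varphi_0$ from $E$ to a complement of $W$, let $\varphi_1\colon E\to W$ be a uniformly random linear map, and set
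\[\varphi(e+f)=\varphi_0(e)+\varphi_1(e)+\iota(f)\qquad(e\in E,\ f\in F).\]
The map $\varphi$ is injective. For $e\ne0$, the vector $\varphi(e+f)$ is uniform on the coset $\varphi_0(e)+W$, and these cosets partition $\bF_q^n\setminus W$. The expected number of vectors outside $F$ that are mapped into $Y$ is therefore
\[|F||Y|/|W|\le q^{d-n}|Y|<1.\]
So some choice of $\varphi$ maps every vector outside $F$ into $M$. Then $\varphi(N)\subseteq M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every member of $\cD(\cN)$ is nonempty, so $\cD(\cN)$-free matroids exist. By Theorem~\ref{maintech}, the matroid $M_0^{n,k}$ is $\cN$-free whenever $M_0$ is $\cD(\cN)$-free. In particular, an extremal $\cN$-free matroid has at least $q^n-q^{n-k}$ elements. By the same theorem it is contained in, and hence equal to, a copy of some such $M_0^{n,k}$. Since $|M_0^{n,k}|=q^n-q^{n-k}+|M_0|$, both conclusions follow.
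\end{proof}

The exact results deduced from Theorem~\ref{old} in [\ref{llnn}] now hold with explicit thresholds. We give two examples over general fields. Write $M(K_p)\subseteq\bF_q^p$ for the set of nonzero multiples of differences of distinct standard basis vectors.

\begin{corollary}
Let $k\ge1$.
\begin{enumerate}
\item If $\chi(N)=k+1$ and deleting some projective point from $N$ lowers its critical number, then $\ex_q(\{N\},n)=q^n-q^{n-k}$ for $n\ge n_0(q,k,\dim N)$, and $\BB(n-1,q,k)$ is the only extremal matroid.
\item If $q^k<p\le2q^k$, then
\[\ex_q(\{M(K_p)\},n)=q^n-q^{n-k}+q^{p-q^k-1}-1\]
for all sufficiently large $n$. If $q=2$, this holds for all $n\ge2^{16p^2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), a single point belongs to $\cD(\{N\})$, so only the empty matroid is $\cD(\{N\})$-free.

For (2), a linear map $\bF_q^p\to\bF_q^j$ amounts to a colouring of the vertices of $K_p$ by $\bF_q^j$, and its kernel meets $M(K_p)$ in the points given by monochromatic edges. So $\chi(M(K_p))=k+1$, and every member of the decomposition family spans a space of dimension at least $p-q^k$. A colouring that uses each of the $q^k$ colours once or twice gives a member consisting of $p-q^k$ independent points. A matroid therefore avoids the decomposition family exactly when its span has dimension less than $p-q^k$. Now apply Theorem~\ref{main}, noting that $2^{k+4}(p-k)\le16p^2$ when $q=2$.
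\end{proof}

Finally, a standard random construction shows that an exponential threshold is needed even in case (1).

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $F\subseteq\bF_2^d$ have codimension $k$, let $0\ne f\in F$, and put $N=(\bF_2^d\setminus F)\cup\{f\}$. The complement of $N$ contains a hyperplane of $F$ and has fewer than $2^{d-k}$ elements, so $\chi(N)=k+1$. As $N\cap F=\{f\}$, the right side of \eqref{formula} is $2^n-2^{n-k}$.

Let $d\le n\le2^{d-k-2}/d$. Then $2^{d-k-2}\ge d^2\ge4$, so $n-k\ge d-k\ge4$. Form $M$ by deleting each element of $\bF_2^n\setminus\{0\}$ independently with probability $2^{-k-1}$. Since $|N|\ge2^{d-1}$, the probability that $M$ has an $N$-restriction is at most
\[2^{nd}\exp(-2^{d-k-2})\le(2/\mathrm{e})^{2^{d-k-2}}\le(2/\mathrm{e})^4<\tfrac13.\]
By Markov's inequality, the probability that at least $\frac342^{n-k}$ elements are deleted is at most $\frac23$. So some $N$-free $M$ has $|M|>2^n-1-\frac342^{n-k}>2^n-2^{n-k}$.
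\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{beu}
A. Beutelspacher,
Blocking sets and partial spreads in finite projective spaces,
Geom. Dedicata 9 (1980), 425--449.

\item\label{bk}
A. Bishnoi, G. Kucheriya,
Multicolor vector space Ramsey numbers over the binary field,
arXiv:2607.17263.

\item\label{blr}
M. Blum, M. Luby, R. Rubinfeld,
Self-testing/correcting with applications to numerical problems,
J. Comput. System Sci. 47 (1993), 549--595.

\item\label{bq}
J. E. Bonin, H. Qin,
Size functions of subgeometry-closed classes of representable combinatorial geometries,
Discrete Math. 224 (2000), 37--60.

\item\label{clp}
E. Croot, V. F. Lev, P. P. Pach,
Progression-free sets in $\mathbb Z_4^n$ are exponentially small,
Ann. of Math. 185 (2017), 331--337.

\item\label{fy}
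B. Frederickson, L. Yepremyan,
Vector space Ramsey numbers and weakly Sidorenko affine configurations,
arXiv:2308.13489.

\item\label{fk}
H. Furstenberg, Y. Katznelson,
A density version of the Hales-Jewett theorem,
J. Anal. Math. 57 (1991), 64--119.

\item\label{gn}
J. Geelen, P. Nelson,
An analogue of the \erdos-Stone theorem for finite geometries,
Combinatorica 35 (2015), 209--214.

\item\label{gs}
P. Govaerts, L. Storme,
The classification of the smallest nontrivial blocking sets in $\PG(n,2)$,
J. Combin. Theory Ser. A 113 (2006), 1543--1548.

\item\label{llnn}
H. Liu, S. Luo, P. Nelson, K. Nomoto,
Stability and exact Tur\'an numbers for matroids,
arXiv:1710.03815.

\item\label{luo}
S. Luo,
A counting lemma for binary matroids and applications to extremal problems,
arXiv:1610.09587.

\item\label{pz}
C. Pohoata, D. Zakharov,
On skew corner-free sets,
arXiv:2401.17507.

\item\label{polymath}
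D. H. J. Polymath,
A new proof of the density Hales-Jewett theorem,
Ann. of Math. 175 (2012), 1283--1327.

\item\label{taylor}
A. D. Taylor,
Bounds for the disjoint unions theorem,
J. Combin. Theory Ser. A 30 (1981), 339--344.

\item\label{varn}
P. Varnavides,
On certain sets of positive density,
J. London Math. Soc. 34 (1959), 358--360.

\end{list}

\end{document}
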